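\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Div}{{\mathrm{Div}}}

\title{Keller properties for integer tilings with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruce and {\L}aba asked whether, in every tiling $A\oplus B=\ZZ_M$, one of the sets contains two elements whose difference has prime order. We prove a dimension-free result in this direction: there is always a nonzero difference whose order has at most $K$ distinct prime factors, where $K$ depends only on the largest exponent in the factorization of $M$. We also show that the Keller properties of arbitrary integer tilings are equivalent to properties of periodic cube tilings. Using this, we answer the original question affirmatively when $M$ has at most 28 distinct prime factors, and we find an entire fiber when it has at most 6.
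\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Tilings of $\ZZ$ by translates of a finite set are periodic \cite{New}, so their study reduces to that of factorizations $A\oplus B=\ZZ_M$. This notation means that each residue has exactly one representation $a+b$ with $a\in A$ and $b\in B$. Throughout the paper,
$$
M=p_1^{n_1}\dots p_d^{n_d},\qquad p_1<\dots<p_d\hbox{ primes},\qquad d,n_1,\dots,n_d\in\NN.
$$
Let $\Div(A)=\{(a-a',M):\ a,a'\in A\}$. Thus $M/m\in\Div(A)$ exactly when some difference of elements of $A$ has order $m$.

\begin{theorem}\label{sands} {\bf (Sands \cite{Sands})}
We have $A\oplus B=\ZZ_M$ if and only if $|A||B|=M$ and $\Div(A)\cap\Div(B)=\{M\}$.
\end{theorem}

This criterion forbids certain differences, but does not guarantee any. Bruce and {\L}aba \cite{BL} asked whether a difference of prime order is always present. In the coordinates $\ZZ_M=\bigoplus_i\ZZ_{p_i^{n_i}}$, this would place two points of $A$, or two points of $B$, on a line parallel to an axis.

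Their question grew out of work on the Coven--Meyerowitz conjecture \cite{CM}, in which such configurations were an essential tool \cite{LL1,LL2}. A proof of that conjecture has recently been presented by Prajapati \cite{Pra}. The conjecture describes which sets are tiles, but it does not settle the question above: the irregular tilings found in \cite{BL} all satisfy the Coven--Meyerowitz conditions.

\subsection{Keller's conjecture for cube tilings}
A {\it cube tiling} is a partition of $\RR^d$ into cubes $t+[0,1)^d$, $t\in T$. Keller \cite{Keller} conjectured that it must contain a {\it column}, meaning that $t+\ZZ e_i\subset T$ for some $t$ and $i$. This is true for $d\leq 6$, by a theorem of {\L}ysakowska and Przes{\l}awski \cite{LP}. The weaker assertion that two cubes share a facet is true for $d\leq 7$ (see \cite{BHMN}). It was disproved for $d\geq 10$ by Lagarias and Shor \cite{LS}, and for $d\geq 8$ by Mackey \cite{Mackey}.

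\subsection{Integer Keller properties}
A {\it fiber} in the $p_i$ direction is a coset of the subgroup of order $p_i$ in $\ZZ_M$. The following properties of a tiling $A\oplus B=\ZZ_M$ were introduced in \cite{BL}.

\medskip\noindent
{\bf (IKP1)} For some $i$, we have $M/p_i\in\Div(A)\cup\Div(B)$.

\smallskip\noindent
{\bf (IKP2)} At least one of $A$ and $B$ contains a fiber.

\medskip
It is shown in \cite{BL} that (IKP1) holds if $p_j>2^{j-2}$ for all $j$, in particular if $d\leq 5$, and also if one prime is very large compared to the rest of $M$. Property (IKP2) holds if $d\leq 2$, or if $d=3$ and all exponents are at most 2, but it fails for every $d\geq 8$. For {\it integer cube tilings}, where all exponents equal 2 and $B$ is a prescribed rectangular box, the results quoted above give (IKP1) for $d\leq 7$ and (IKP2) for $d\leq 6$.

\subsection{Results}
Our main theorem places no restriction on the number or the sizes of the primes.

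\begin{theorem}\label{main}
Let $A\oplus B=\ZZ_M$, and let $n=\max_i n_i$. Then
$$
M/m\in\Div(A)\cup\Div(B)
$$
for some divisor $m>1$ of $M$ with at most $K(n)=(32n+96)^9$ distinct prime factors.
\end{theorem}

Thus two points of $A$ or of $B$ agree in all but $K(n)$ coordinates, however large $d$ may be. The bound is an absolute constant for square-free $M$ and for integer cube tilings. We have not tried to optimize it.

The first step of the proof is to attach a cube tiling to an arbitrary integer tiling, without assuming that either set is a box. This gives an exact correspondence.

\begin{theorem}\label{transfer}
Fix primes $p_1<\dots<p_d$, and let $\mathcal T$ be the family of cube tilings of $\RR^d$ that are invariant under $p_1\ZZ\times\dots\times p_d\ZZ$.
\begin{itemize}
\item[(i)] (IKP1) holds for all tilings of $\ZZ_M$, with all choices of exponents, if and only if every tiling in $\mathcal T$ has $ke_i\in T-T$ for some $i$ and some integer $0<k<p_i$.
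\item[(ii)] (IKP2) holds for all such tilings if and only if every tiling in $\mathcal T$ has a column.
\end{itemize}
\end{theorem}

Part (ii) and \cite{LP} have the following consequence. In view of \cite[Theorem 1.6]{BL}, only the case $d=7$ of (IKP2) is left undecided.

\begin{corollary}
If $d\leq 6$, then every tiling of $\ZZ_M$ satisfies (IKP2).
\end{corollary}

Property (IKP1) persists well beyond the dimension in which Keller's conjecture fails.

\begin{theorem}\label{few}
If $\sum_{j=3}^d 1/p_j<1$, then every tiling of $\ZZ_M$ satisfies (IKP1). In particular, this is so whenever $d\leq 28$.
\end{theorem}

In the opposite direction, one cannot hope to find even a fixed positive proportion of a fiber in either set.

\begin{theorem}\label{thin}
Let $k\in\NN$ and $d=8^k$. For any primes $p_1<\dots<p_d$, there are exponents $n_i$ and a tiling $A\oplus B=\ZZ_M$ such that each fiber in the $p_i$ direction contains at most $\lceil 2^{-k}p_i\rceil$ points of $A$ and at most one point of $B$.
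\end{theorem}

We do not resolve (IKP1) in full generality, and we do not know whether the dependence on $n$ in Theorem \ref{main} can be removed.

Section \ref{sec-corr} establishes the correspondence with cube tilings and proves Theorem \ref{transfer}. Section \ref{sec-tools} contains an estimate for well-separated packings of boxes. Theorems \ref{few}, \ref{main}, and \ref{thin} are proved in Sections \ref{sec-few}, \ref{sec-main}, and \ref{sec-thin}, respectively.

\section{Correspondence between integer tilings and cube tilings}\label{sec-corr}

\subsection{Codes}\label{sec-codes}
We use the standard combinatorial description of periodic cube tilings (cf.\ \cite{CS,LS}). Let $P$ be a finite set of coordinates. For each $i\in P$, fix an alphabet of $q_i$ {\it letters} and a finite set of {\it labels}. A {\it word} $u$ assigns to each $i$ a symbol $u_i=(c_i(u),x_i(u))$, consisting of a label and a letter. Two words {\it clash} if, in some coordinate, they have the same label and different letters.

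A {\it code} is a set $U$ of pairwise clashing words. Its words have distinct vectors of letters, so its {\it density} $|U|/\prod_i q_i$ is at most 1. It is {\it complete} if the density is 1. Put
$$
\Delta(u,u')=\{i\in P:\ u_i\neq u'_i\}.
$$
Two words of a code are {\it twins} if $|\Delta(u,u')|=1$. A {\it column} is a set of $q_i$ words of the code that agree outside the coordinate $i$.

Complete codes describe the cube tilings with periods $q_ie_i$. Indeed, identify the labels with distinct numbers in $[0,1)$ and the letters with $0,\dots,q_i-1$. Place a cube at $(c_i(u)+x_i(u))_i$ for each word $u$. These cubes are disjoint modulo the periods, and they fill the torus by a volume count. Conversely, any two translation vectors of a cube tiling differ by a nonzero integer in some coordinate \cite{Keller}. Applying this to suitable representatives modulo the periods, we see that fractional and integer parts define a complete code. Columns correspond to columns, and twins to differences $ke_i$ with $0<k<q_i$.

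When $P$ is a set of primes, a {\it code on $P$} will always have $q_p=p$.

\subsection{The slab reduction}
Let $A\oplus B=\ZZ_M$ and $p^n\parallel M$. The cyclotomic polynomial $\Phi_{p^n}$ divides exactly one of the mask polynomials $\sum_{a\in A}X^a$ and $\sum_{b\in B}X^b$ \cite[Lemma 2.1]{CM}. We say that the corresponding set {\it owns} $p$.

Write $\ZZ_M=\ZZ_{p^n}\times H$ and $A_x=\{h\in H:\ (x,h)\in A\}$, and similarly for $B$. We identify subsets of $H$ with elements of the group ring $\ZZ[H]$. Note that $A$ owns $p$ if and only if $|A_x|=|A_{x+p^{n-1}}|$ for all $x$.

\begin{lemma}\label{uniform}
If $A$ owns $p$, then
\begin{equation}\label{star}
A_xB_y=A_{x+p^{n-1}}B_y\quad\hbox{for all }x,y\in\ZZ_{p^n}.
\end{equation}
\end{lemma}

The matrix $(F_{ij})$ and the Frobenius argument in the proof are taken from Prajapati \cite{Pra}. We include all details.

\begin{proof}
Taking cardinalities in (\ref{star}) shows that it can only hold if $A$ owns $p$. It therefore suffices to prove that (\ref{star}) holds either as written or with $A$ and $B$ interchanged. We use induction on $n$.

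Call a bijection of $\ZZ_{p^n}$ an isometry if it preserves $(x-y,p^n)$ for all $x,y$. For every isometry $g$,
\begin{equation}\label{isom}
\sum_y A_{g(y)}B_y=H.
\end{equation}
Indeed, Theorem \ref{sands} shows that no coefficient on the left exceeds 1. The sum of the coefficients, averaged over the isometries $g+z$ with $z\in\ZZ_{p^n}$, is $|A||B|/p^n=|H|$. This forces equality.

For $0\leq i,j<p$ and an isometry $g$ of $\ZZ_{p^{n-1}}$, let
$$
F_{ij}=\sum_{y\in\ZZ_{p^{n-1}}}A_{i+pg(y)}B_{j+py}.
$$
Apply (\ref{isom}) to the maps $j+py\mapsto\pi(j)+pg_j(y)$, where $\pi$ is a permutation and the $g_j$ are arbitrary isometries. We find that $F_{ij}$ is independent of $g$, and that $\sum_jF_{\pi(j)j}=H$. Averaging over translations $g$ gives $p^{n-1}F_{ij}=(\sum_xA_{i+px})(\sum_yB_{j+py})$, whence
\begin{equation}\label{minor}
F_{ij}F_{kl}=F_{il}F_{kj}.
\end{equation}

For fixed $h\in H$, the coefficients of $h$ in the $F_{ij}$ form a zero-one matrix with exactly one 1 on each permutation diagonal. It has $p$ ones, any two of which share a row or a column. They therefore fill one row or one column. Let $X_i$ be the set of $h$ for which they fill row $i$, and $Y_j$ the set for which they fill column $j$. These sets partition $H$, and $F_{ij}=X_i+Y_j$.

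By (\ref{minor}), $(X_i-X_k)(Y_j-Y_l)=0$. Summing over $k,l$, we obtain $XY\equiv0\pmod p$, where $X=\sum X_i$ and $Y=\sum Y_j=H-X$. Thus $X^2\equiv|X|H$, and so $X^p\equiv|X|^{p-1}H\pmod p$. But $X^p$ is congruent to the image of $X$ under the automorphism $h\mapsto ph$ of $H$. Hence $X=\emptyset$ or $X=H$. Interchanging $A$ and $B$ if necessary, we may assume that $F_{ij}=X_i$ for all $i,j$.

If $n=1$, then $A_iB_j$ is independent of $j$, and we are done. If $n\geq2$, put
$$
C_x=\sum_iA_{i+px},\qquad B^j_y=B_{j+py}.
$$
Then $\sum_yC_{z-y}B^j_y=\sum_iX_i=H$ for all $z$, so we have tilings $C\oplus B^j=\ZZ_{p^{n-1}}\times H$. Whether $C$ owns $p$ does not depend on $j$. By induction, the products $C_xB^j_y$ are either $p^{n-2}$-periodic in $x$ for all $j$, or $p^{n-2}$-periodic in $y$ for all $j$. Finally, $A_{i+px}B_{j+py}$ is a term of $F_{ij}$ for a suitable $g$, so it is supported in $X_i$. It is therefore the restriction of $C_xB^j_y$ to $X_i$, and inherits its periodicity.
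\end{proof}

It follows that the slab reduction of {\L}aba and Londner \cite[Section 6]{LL1} is always available.

\begin{corollary}\label{slab}
Suppose that $A$ owns $p$. Let $S\subset\ZZ_{p^n}$ be a complete residue system modulo $p^{n-1}$, and let $A'=A\cap(S\times H)$. Then reduction modulo $M/p$ is injective on $A'$ and on $B$, and their images form a tiling of $\ZZ_{M/p}$. The ownership of the other primes is unchanged.
\end{corollary}

\begin{proof}
Let $s(x)\in S$ be congruent to $x$ modulo $p^{n-1}$. By (\ref{star}), we have $\sum_yA_{s(z-y)}B_y=\sum_yA_{z-y}B_y=H$ for all $z$. Thus every residue modulo $M/p$ has exactly one representation $a+b$ with $a\in A'$ and $b\in B$. The reduction does not affect whether $B$ owns a prime other than $p$.
\end{proof}

\subsection{The code of an integer tiling}
Let $P=\{p_1,\dots,p_d\}$. For $p\in P$, write $n_p$ for its exponent in $M$, and $z_p$ for the residue of $z\in\ZZ_M$ modulo $p^{n_p}$. Let $\Lambda\subset\ZZ_M$ be the subgroup of order $p_1\dots p_d$. For $z\in\Lambda$, write $z=a+b$ with $a\in A$, $b\in B$, and define a word $u(z)$ by
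$$
x_p=\frac{z_p}{p^{n_p-1}}\in\ZZ_p,\qquad
c_p=\begin{cases}b_p&\hbox{if $A$ owns $p$,}\\ a_p&\hbox{if $B$ owns $p$.}\end{cases}
$$
There are at most $p^{n_p}$ labels at $p$, and the symbol $u_p(z)$ determines both $a_p$ and $b_p$.

\begin{proposition}\label{code}
The words $u(z)$, $z\in\Lambda$, form a complete code on $P$.
\end{proposition}

\begin{proof}
Let $z=a+b$ and $z'=a'+b'$ lie in $\Lambda$, and suppose that $u(z)$ and $u(z')$ do not clash. We must show that $z=z'$.

Call $p$ exceptional if $a_p-a'_p$ and $b_p-b'_p$ have different orders. Their sum $z_p-z'_p$ then has the larger of the two orders, so these orders must be 1 and $p$. Since there is no clash at $p$, it is the difference in the set owning $p$ that vanishes.

Apply Corollary \ref{slab} successively at all exceptional primes. At each one, choose $S$ to contain the common coordinate of our two elements of the owning set. All four elements are retained. In the resulting tiling of a group $\ZZ_{M'}$, the differences $a-a'$ and $b-b'$ have the same order in every coordinate. By Theorem \ref{sands}, both are zero modulo $M'$. The injectivity in Corollary \ref{slab} now gives $a=a'$ and $b=b'$.
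\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Suppose that $u(z)$ and $u(z')$ differ only at $p$, and that $A$, say, owns $p$. They clash at $p$, so $b=b'$, and $a-a'=z-z'$ has order $p$. Thus twins give (IKP1), and a column gives (IKP2).

Conversely, let $U$ be a complete code on $P$. For large $n$, identify the labels at $p$ with elements of $\{0,\dots,p^{n-1}-1\}$. In $\prod_{p\in P}\ZZ_{p^n}$, put
\begin{equation}\label{converse}
A=\big\{(c_p(u)+p^{n-1}x_p(u))_p:\ u\in U\big\},\qquad B=\prod_{p\in P}\{0,\dots,p^{n-1}-1\}.
\end{equation}
Every nonzero difference in $A$ has a coordinate of prime order, and no difference in $B$ does. By Theorem \ref{sands}, this is a tiling. It satisfies (IKP1) only if $U$ has twins, and (IKP2) only if $U$ has a column. The theorem now follows from Section \ref{sec-codes}.
\end{proof}

\section{Averaging tools}\label{sec-tools}

Fix a finite set $P$ of primes and the sets of labels. A {\it variable} is a pair $v=(p,c)$, where $c$ is a label at $p$. Let $\sigma=(\sigma_v)$ assign independent, uniformly distributed letters to all variables. All norms below are $L^2$ norms on this finite probability space.

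A {\it box} $b$ is a word on a subset $D(b)$ of $P$. Its {\it frame} is $V(b)=\{(p,c_p(b)):\ p\in D(b)\}$. Let $\one_b$ be the indicator of the event that $\sigma$ assigns the letters of $b$ to these variables. For a set $D$ of primes, put
$$
N(D)=\prod_{p\in D}p,\qquad \lambda(D)=\sum_{p\in D}p^{-1/2}.
$$
We use the same notation for boxes and subsets of frames, through their sets of primes. Thus $\EE\one_b=1/N(b)$, and clashing boxes define disjoint events. For two boxes, $\Delta(b,b')$ consists of the primes at which they have different symbols or only one of them is defined.

Let $E_v$ denote averaging over $\sigma_v$, and let $E_J=\prod_{v\in J}E_v$. These are commuting orthogonal projections. Every function has the orthogonal (Hoeffding) decomposition
$$
f=\sum_Vf^V,\qquad f^V=\prod_{v\in V}(1-E_v)\prod_{v\notin V}E_v\,f .
$$
Here $f^\emptyset=\EE f$, and $(\one_b)^V=0$ unless $V\subset V(b)$.

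\begin{lemma}\label{packing}
Let $Q\geq2$ be an integer, and let $r\geq1$, $L\geq0$. Let $\calB$ be a family of pairwise clashing boxes involving only primes $p\leq Q$. Assume that $N(b)>r$ and $\lambda(b)\leq L$ for all $b\in\calB$, and that
\begin{equation}\label{far}
N(\Delta(b,b'))>4Qr^3\quad\hbox{for distinct }b,b'\in\calB.
\end{equation}
Then $\sum_{b\in\calB}1/N(b)\leq 6Qe^{2L}r^{-1/2}$.
\end{lemma}

\begin{proof}
Since $N(b)\leq\prod_{p\leq Q}p<4^Q$, we can divide $\calB$ into at most $2Q$ subfamilies, each satisfying $W<N(b)\leq2W$ for some $W\geq r$. We restrict to one of them, and put $f=\sum_b\one_b$ and $\mu=\EE f=\|f\|^2$. It suffices to show that $\mu\leq3e^{2L}r^{-1/2}$. By Rankin's trick, for each $b$,
\begin{equation}\label{rankin}
\sum_{J\subset V(b),\ N(J)>r}\frac1{N(J)}\leq r^{-1/2}\prod_{p\in D(b)}(1+p^{-1/2})\leq e^Lr^{-1/2}=:\varepsilon.
\end{equation}

Let $V$ be a subset of a frame, with $N(V)>W/r$; in particular, $V\neq\emptyset$. For the boxes with $V\subset V(b)$, write $I_b=V(b)\setminus V$, so that $N(I_b)<2r$. Summing over these boxes, we have
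$$
f^V=\prod_{v\in V}(1-E_v)\,g,\qquad g=\sum_b E_{I_b}\one_b.
$$
We claim that, as operators,
\begin{equation}\label{sieve}
\prod_{v\in V}(1-E_v)\ \geq\sum_{J\subset V,\ N(J)\leq r}(-1)^{|J|}E_J\ -\sum_{J\subset V,\ r<N(J)\leq Qr}E_J.
\end{equation}
To check this on a joint eigenspace, let $Z$ be the set of $v\in V$ for which $E_v=1$ there. If $Z=\emptyset$, both sides equal 1. Otherwise, fix $v\in Z$ and pair each $J\subset Z\setminus\{v\}$ with $J\cup\{v\}$. Each pair contributes at most 0 to the right side, which proves (\ref{sieve}).

Let $J\subset V$ with $N(J)\leq Qr$. If two of our boxes agreed on $V\setminus J$, we would have $N(\Delta(b,b'))\leq N(J)N(I_b)N(I_{b'})\leq4Qr^3$, contrary to (\ref{far}). The functions $E_JE_{I_b}\one_b$ therefore have disjoint supports, and
$$
\langle g,E_Jg\rangle=\|E_Jg\|^2=\sum_b\frac1{N(b)N(I_b)N(J)}.
$$
Combining this with (\ref{rankin}) and (\ref{sieve}), we get
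$$
\|f^V\|^2\geq\sum_b\frac1{N(b)N(I_b)}\bigg(\prod_{(p,c)\in V}\Big(1-\frac1p\Big)-2\varepsilon\bigg).
$$

Now sum over all $V$ with $N(V)>W/r$. For each $b$, the sets $I_b$ that occur include all $I\subset V(b)$ with $N(I)\leq r$. Moreover,
$$
\sum_{I\subset V(b)}\frac1{N(I)}\prod_{(p,c)\in V(b)\setminus I}\Big(1-\frac1p\Big)=1,\qquad
\sum_{I\subset V(b)}\frac1{N(I)}\leq e^L.
$$
Using (\ref{rankin}) again, we conclude that
$$
\mu-\mu^2=\sum_{V\neq\emptyset}\|f^V\|^2\geq\mu\,(1-\varepsilon-2\varepsilon e^L).
$$
Hence $\mu\leq3\varepsilon e^L$, as required.
\end{proof}

\section{Proof of Theorem \ref{few}}\label{sec-few}

By Theorem \ref{transfer}, it is enough to rule out a complete code $U$ on $\{p_1,\dots,p_d\}$ without twins. Choose $u\in U$, and change its letter at $p_1$ to obtain a word $w\notin U$. For each $u'\in U$ that does not clash with $w$, let $b$ be its restriction to the coordinates where its label differs from that of $w$. This box is nonempty, since $u'\neq w$. It does not involve $p_1$, since that is the only coordinate where $u'$ can clash with $u$. Conditioning the identity $\sum_{u'\in U}\one_{u'}=1$ on the event $\one_w=1$, we obtain
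$$
\sum_b\one_b=1.
$$

As in the theory of exact covering systems, we isolate a maximal term. Let $V$ be maximal under inclusion among the frames of these boxes, and let $f$ be the sum of the $\one_b$ with $V(b)=V$. Applying $\prod_{v\in V}(1-E_v)$ to the last identity gives $\prod_{v\in V}(1-E_v)f=0$.

Let $v_0$ be the variable in $V$ with the smallest prime $q$, and let $\eta$ be the sum of the reciprocals of the other primes of $V$. Then $\eta\leq\sum_{j\geq3}1/p_j<1$. The absence of twins gives $\|E_vf\|^2=\|f\|^2/p$ for each $v=(p,c)\in V$. Discarding nonnegative cross terms gives $\|E_{v_0}E_vf\|^2\geq\|f\|^2/(qp)$ for $v\neq v_0$. Therefore
$$
0=\Big\langle f,\prod_{v\in V}(1-E_v)f\Big\rangle
\geq\Big\langle f,(1-E_{v_0})\Big(1-\sum_{v\neq v_0}E_v\Big)f\Big\rangle
\geq\Big(1-\frac1q\Big)(1-\eta)\|f\|^2>0,
$$
a contradiction. Finally, the 28th prime is 107, and $\sum_{5\leq p\leq107}1/p=0.9984\ldots<1$. \qed

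\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{Setup}
Let $\beta=32(n+3)$. We will prove the following.

\begin{proposition}\label{close}
Let $U$ be a complete code on a nonempty set $P$ of primes, with at most $p^n$ labels at each $p$. Then $|\Delta(u,u')|\leq\beta^9$ for some distinct $u,u'\in U$.
\end{proposition}

Applied to the code of Proposition \ref{code}, this gives distinct $z=a+b$ and $z'=a'+b'$ such that $a-a'$ and $b-b'$ vanish in all but $\beta^9$ coordinates. At least one of these differences is nonzero, and Theorem \ref{main} follows.

We will remove the primes in groups, starting with the largest, while keeping the density close to 1 and the words far apart. The division of the primes into rapidly growing ranges is reminiscent of Hough's work on covering systems \cite{Hough}.

Given a code $U$ on $P$, a set $G\subset P$, and an assignment $\sigma$, say that $u\in U$ {\it survives} if $\sigma_{(p,c_p(u))}=x_p(u)$ for all $p\in G$. Survivors cannot clash in $G$. Their restrictions to $P\setminus G$ therefore form a code $U(G,\sigma)$. Each word survives with probability $1/N(G)$, so the expected density of $U(G,\sigma)$ equals the density of $U$.

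Call a pair of distinct words {\it $(y,R)$-close} if
$$
\min\Delta(u,u')>y\quad\hbox{and}\quad N(\Delta(u,u'))\leq R.
$$
A code is {\it $(y,R)$-separated} if it has no such pair.

\subsection{Removing primes}

\begin{lemma}\label{round}
Let $Q\geq6$ be an integer and $R\geq Q^{64}$. Let $U$ be a $(y,R)$-separated code on a set $P$ of primes not exceeding $Q$, with at most $p^n$ labels at each $p$. Let $G$ be a random subset of $P\cap(y,Q]$, independent of $\sigma$, such that
\begin{equation}\label{heavy}
\PP(D\subset G)\leq R^{-1/32}\quad\hbox{whenever}\quad\lambda(D)>\tfrac1{32}\log R.
\end{equation}
Let $y'\leq y$ and $R',S\geq1$, and assume one of the following:
\begin{itemize}
\item[(a)] $U$ is $(y',R'S)$-separated;
\item[(b)] $U$ is $(y',R')$-separated and $S\leq y$.
\end{itemize}
Then the words of $U(G,\sigma)$ that belong to a $(y',R')$-close pair have expected density at most
$$
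(R')^{n+2}\big(S^{-1}+2R^{-1/32}\big).
$$
\end{lemma}

\begin{proof}
The expected density in question equals
$$
\frac1{N(P)}\sum_{u\in U}\EE_G\,\PP\big(u\hbox{ acquires a close partner}\ \big|\ G,\ u\hbox{ survives}\big).
$$
Since $|U|\leq N(P)$, it suffices to bound each term of the sum. Fix $u$. If a survivor $u'$ becomes its close partner, then $\Delta(u,u')=J\sqcup D$, where
$$
J\neq\emptyset,\quad \min J>y',\quad N(J)\leq R',\quad D\subset G,
$$
and the labels of $u$ and $u'$ differ throughout $D$. The integer $N(J)$ determines $J$, and there are at most $N(J)^{n+1}$ possibilities for the restriction $u'|_J$. So there are at most $(R')^{n+2}$ choices of $J$ and $u'|_J$. Fix one of them.

Consider all $u'\in U$ with this restriction to $J$ such that $D=\Delta(u,u')\setminus J$ lies in $(y,Q]$ and the labels of $u,u'$ differ throughout $D$. Let $\calB$ be the family of the boxes $u'|_D$; it does not depend on $G$. If $D\subset G$ and $J\cap G=\emptyset$, then $u'$ survives with conditional probability $1/N(D)$. It remains to prove that
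\begin{equation}\label{goal}
\sum_{b\in\calB}\frac{\PP(D(b)\subset G)}{N(b)}\leq S^{-1}+2R^{-1/32}.
\end{equation}

Let $u',u''$ be two of these words, with boxes $b',b''$. They agree on $J$, and neither clashes with $u$ outside $J$. Their clash must therefore occur in $D(b')\cap D(b'')$. Hence the boxes clash pairwise, and $\sum_b1/N(b)\leq1$. Also $\Delta(b',b'')=\Delta(u',u'')\subset(y,Q]$, so that $N(\Delta(b',b''))>R$.

Every box in $\calB$ has $N(b)>S$. In case (a), this follows from $N(J)N(b)>R'S$. In case (b), the set $D(b)$ is nonempty, so that $N(b)>y$.

Put $r=R^{1/4}$ and $L=\frac1{32}\log R$. Since $r^2\leq R$, at most one box has $N(b)\leq r$, and it contributes at most $S^{-1}$ to (\ref{goal}). By (\ref{heavy}), the boxes with $\lambda(b)>L$ contribute at most $R^{-1/32}$. Since $4Qr^3\leq R$, Lemma \ref{packing} applies to the remaining boxes. They contribute at most $6QR^{-1/16}\leq R^{-1/32}$.
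\end{proof}

\subsection{Proof of Proposition \ref{close}}
Suppose that $|\Delta(u,u')|>\beta^9$ for all distinct $u,u'\in U$. Define
$$
Q_{-1}=1,\qquad Q_0=\min P,\qquad Q_{t+1}=Q_t^{\beta^5}\quad(t\geq0).
$$
Say that a code has property $\mathcal S(t,j)$ if it is $(Q_{t-1},Q_t^{\beta^j})$-separated. Our code has $\mathcal S(t,4)$ for all $t\geq0$. Indeed, a close pair would have $|\Delta|\leq\beta^9$ if $t\geq1$, and $|\Delta|\leq\beta^4$ if $t=0$.

By downward induction on $s$, we construct codes $U_s$ on $P\cap[1,Q_s]$ with the properties
\begin{equation}\label{hyp}
\mathcal S(s,2),\qquad\hbox{and}\qquad\mathcal S(t,4)\ \hbox{ for }0\leq t<s.
\end{equation}
We start with $U_s=U$ for some $s$ with $Q_s\geq\max P$. For $s\geq1$, the passage from $U_s$ to $U_{s-1}$ has two rounds. Each uses Lemma \ref{round} with $y=Q_{s-1}$ and $Q=Q_s$.

\medskip\noindent
{\it First round.} Take $R=Q_s^{\beta^2}$. Keep each prime $p\in P\cap(y,Q]$ independently with probability $p^{-1/2}$. Let $G'$ be the set of those kept, and $G$ the set of the others. Then $\PP(D\subset G)\leq e^{-\lambda(D)}$, so (\ref{heavy}) holds. We delete from $U_s(G,\sigma)$ all words in pairs that violate one of the following properties.
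\begin{itemize}
\item[(i)] $\mathcal S(s,1)$. Here $R'=Q_s^\beta$, and we use (a) with $S=(R')^{n+3}$. The expected loss of density is at most $3/R'$.
\item[(ii)] $\mathcal S(s-1,3)$. Here $R'=Q_{s-1}^{\beta^3}$, and we again use (a) with $S=(R')^{n+3}$. Since $S\leq Q_s^{n+3}\leq R^{1/32}$, the expected loss is at most $3/R'$.
\item[(iii)] $\mathcal S(t,4)$ for each $0\leq t\leq s-2$. Here $R'=Q_t^{\beta^4}$, and we use (b) with $S=Q_{s-1}\leq R^{1/32}$. Since $(R')^{n+2}\leq Q_{s-1}^{1/2}$, the expected loss is at most $3Q_{s-1}^{-1/2}$.
\end{itemize}
In (i) and (ii), condition (a) follows from (\ref{hyp}), because $R'S\leq(R')^\beta$.

We also need the set $G'$ to be sparse. We have
$$
\EE\,e^{\lambda(G')}\leq\prod_{p\leq Q}\Big(1+\frac2p\Big)\leq\prod_{k=2}^Q\frac{k+2}k\leq Q^2.
$$
Thus, except with probability at most $Q^{-2}$,
\begin{equation}\label{sparse}
\lambda(G')\leq(n+3)\log Q.
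\end{equation}
Densities never exceed 1. We can therefore fix an outcome satisfying (\ref{sparse}) in which the density has decreased by at most $Q^{-2}$ plus the sum of the losses listed above.

\medskip\noindent
{\it Second round.} Take $R=Q_s^\beta$, as permitted by (i), and remove the entire set $G'$. Since $\frac1{32}\log R=(n+3)\log Q$, condition (\ref{heavy}) follows from (\ref{sparse}). We enforce $\mathcal S(s-1,2)$ as in (ii), now with $R'=Q_{s-1}^{\beta^2}$. We also enforce $\mathcal S(t,4)$ for $t\leq s-2$ as in (iii). The same estimates apply, since $R^{1/32}=Q_s^{n+3}$. Fixing an outcome with at least the expected density, we obtain a code $U_{s-1}$ satisfying (\ref{hyp}) with $s-1$ in place of $s$.

\medskip
The two rounds incur $2s+2$ losses. Since $Q_t\geq2^{\beta^{5t}}$, each is at most $3\cdot2^{-\beta s}$. The density of $U_0$ is therefore at least
$$
1-\sum_{s\geq1}(6s+6)2^{-\beta s}>\frac12.
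$$
But $U_0$ is a code on the single prime $Q_0$, so it has at least two words. They satisfy $\Delta=\{Q_0\}$, contradicting $\mathcal S(0,2)$. This proves Proposition \ref{close} and Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{thin}}\label{sec-thin}

We use a form of the block substitution of Lagarias and Shor \cite{LS}. We claim that for each $k$ there is a complete code $C_k$ without twins that has $8^k$ coordinates and $2^k$ letters in each. For $k=1$, this is Mackey's $2\ZZ^8$-periodic tiling \cite{Mackey}.

Given $C_k$, let $q=2^k$. Take $u\in C_k$. For each coordinate $i$, choose a word $w\in C_1$ and a vector $y\in\ZZ_q^8$ with $\sum_jy_j=x_i(u)$. Replace that coordinate by a block of eight coordinates, with labels $(c_i(u),c_j(w))$ and letters $(x_j(w),y_j)$, $1\leq j\leq8$. Let $C_{k+1}$ consist of all the resulting words. Their number is $(q\cdot2^8q^7)^{8^k}=(2q)^{8^{k+1}}$, as required.

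Two distinct new words have a block with $c_i(u)=c_i(u')$ and $(w,y)\neq(w',y')$. Indeed, if $u\neq u'$ we take a coordinate where they clash, and otherwise any block where the new words differ. The new words clash in this block, so $C_{k+1}$ is a complete code. If they differed in only one coordinate, then $u=u'$ and $w=w'$, since $C_k$ and $C_1$ have no twins. Then $y$ and $y'$ would have the same sum while differing in exactly one entry, which is impossible. This proves the claim.

Now choose maps $\phi_i$ from $\ZZ_{p_i}$ to the alphabet of $C_k$, each taking no value more than $\lceil2^{-k}p_i\rceil$ times. For every $x\in\prod_i\ZZ_{p_i}$, there is a unique $u\in C_k$ with letters $\phi_i(x_i)$. The words $(c_i(u),x_i)_i$ form a complete code on $\{p_1,\dots,p_d\}$. Those that agree outside a coordinate $i$ must come from the same $u$, so there are at most $\lceil2^{-k}p_i\rceil$ of them. The tiling (\ref{converse}) has the required properties. \qed

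\begin{thebibliography}{99}

\bibitem{BHMN} J. Brakensiek, M. Heule, J. Mackey, D. Narv\'aez, {\it The resolution of Keller's conjecture}, in: Automated Reasoning (IJCAR 2020), Lecture Notes in Computer Science 12166, Springer, 48--65.

\bibitem{BL} B. Bruce, I. {\L}aba, {\it Keller properties for integer tilings}, arXiv:2404.12518.

\bibitem{CS} K. Corr\'adi, S. Szab\'o, {\it A combinatorial approach for Keller's conjecture}, Period. Math. Hungar. 21 (1990), 91--100.

\bibitem{CM} E. Coven, A. Meyerowitz, {\it Tiling the integers with translates of one finite set}, J. Algebra 212 (1999), 161--174.

\bibitem{Hough} B. Hough, {\it Solution of the minimum modulus problem for covering systems}, Ann. of Math. 181 (2015), 361--382.

\bibitem{Keller} O. H. Keller, {\it \"Uber die l\"uckenlose Erf\"ullung des Raumes mit W\"urfeln}, J. Reine Angew. Math. 163 (1930), 231--248.

\bibitem{LL1} I. {\L}aba, I. Londner, {\it Combinatorial and harmonic-analytic methods for integer tilings}, Forum Math. Pi 10 (2022), e8.

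\bibitem{LL2} I. {\L}aba, I. Londner, {\it The Coven--Meyerowitz tiling conditions for 3 odd prime factors}, Invent. Math. 232 (2023), 365--470.

\bibitem{LS} J. Lagarias, P. Shor, {\it Keller's cube-tiling conjecture is false in high dimensions}, Bull. Amer. Math. Soc. 27 (1992), 279--283.

\bibitem{LP} M. {\L}ysakowska, K. Przes{\l}awski, {\it Keller's conjecture on the existence of columns in cube tilings of $\RR^n$}, Adv. Geom. 12 (2012), 329--352.

\bibitem{Mackey} J. Mackey, {\it A cube tiling of dimension eight with no facesharing}, Discrete Comput. Geom. 28 (2002), 275--279.

\bibitem{New} D. J. Newman, {\it Tesselation of integers}, J. Number Theory 9 (1977), 107--111.

\bibitem{Pra} J. Prajapati, {\it Coven--Meyerowitz T2 necessity through coprime stripe collapse}, preprint, 2026, arXiv:2609.22280.

\bibitem{Sands} A. Sands, {\it On Keller's conjecture for certain cyclic groups}, Proc. Edinburgh Math. Soc. (2) 22 (1979), 17--21.

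\end{thebibliography}

\end{document}
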